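\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper, total={5.7in, 8in}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Traveling waves in the two-dimensional suspension\\ bridge equation without computer assistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Periodic localized traveling waves in the two-dimensional suspension bridge equation were first established by van der Aalst, van den Berg and Lessard, who validated numerical profiles by computer at a few wave speeds. We give a short variational existence proof that can be checked by hand. The exponential nonlinearity is controlled by one integral identity and one inequality in a real variable. This yields exponentially localized waves for every speed $c\in(0,\sqrt2)$ on every sufficiently large rectangle and, in the limit, solitary waves on the plane. For the parameters of the main theorem of those authors, $c=1.1$ and $L=(50,40)$, we obtain a wave that depends on both variables. We do not recover that theorem at full strength: its bound $4\cdot10^{-8}$ on the distance to a stored numerical profile is not proven here, and neither is localization on that particular rectangle.
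\end{abstract}

\section{Introduction}

The aim of this paper is to construct localized traveling waves in two dimensions, by pen-and-paper arguments only, for the suspension bridge equation
\[
\partial_t^2U=-\Delta^2U-e^U+1 .
\]
Here $U$ is the deflection of the deck, and the exponential restoring force is the one studied by Chen and McKenna \cite{ChenMcKenna}. A wave $U=u(X_1-ct,X_2)$ with speed $c$ has a profile $u(x_1,x_2)$ that solves
\begin{equation}\label{eq:SB}
\Delta^2u+c^2\partial_{x_1}^2u+e^u-1=0 .
\end{equation}

Most earlier work concerns the one-dimensional equation
\begin{equation}\label{eq:ODE}
u''''+c^2u''+e^u-1=0 .
\end{equation}
Periodic solutions for all $c\in(0,\sqrt2)$ were found in \cite{PeletierTroy}. Homoclinic solutions were obtained variationally for almost all $c\in(0,\sqrt2)$ in \cite{SmetsBerg} and for all $c\in(0,0.74)$ in \cite{SantraWei}. Computer-assisted proofs cover $c=1.3$ \cite{Breuer} and $c^2\in[0.5,1.9]$ \cite{BBLM}. The obstacle in the variational approach is that a bound on the action of a solution does not obviously bound its norm.

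In two dimensions, localized waves were computed with a mountain pass algorithm in \cite{HorakMcKenna}, and ground states for other nonlinearities were constructed in \cite{KarageorgisMcKenna}. The first existence proof for \eqref{eq:SB} is due to van der Aalst, van den Berg and Lessard \cite{ABL}. They work on $[0,L_1]\times[0,L_2]$ with the boundary conditions
\begin{equation}\label{eq:BC}
\partial_{x_j}u=\partial_{x_j}^3u=0\qquad\text{for } x_j\in\{0,L_j\},\quad j=1,2,
\end{equation}
so that reflection extends a solution to a periodic wave. Their main result, \cite[Theorem~1.1]{ABL}, says that for $c=1.1$ and $L=(50,40)$ there is a solution within distance $4\cdot10^{-8}$, in the supremum norm, of a computed trigonometric polynomial $\bar u$. Localization is then read off from the graph of $\bar u$. The proof combines a Newton--Kantorovich argument with aliasing estimates and interval arithmetic. It was extended to an infinite strip in \cite{AalstCadiot}.

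We prove two theorems. The first concerns the same parameters.

\begin{theorem}\label{thm:example}
For $c=1.1$ and $L=(50,40)$, problem \eqref{eq:SB}, \eqref{eq:BC} has a real-analytic solution $\hat u$ that is neither a function of $x_1$ alone nor a function of $x_2$ alone, and $\min\hat u<-1.7$.
\end{theorem}

The second gives periodic localized waves at every speed, with a localization length that does not depend on the size of the domain.

\begin{theorem}\label{thm:all}
For every $c\in(0,\sqrt2)$ there are positive constants $\ell,N,C,\rho$, depending only on $c$, with the following property. For all $L_1\ge 9/c$ and $L_2\ge\ell$, problem \eqref{eq:SB}, \eqref{eq:BC} has a real-analytic solution $\hat u$ with
\[
\min\hat u\le 1-4c^{-4}<0\qquad\text{and}\qquad |\hat u(x)|\le Ce^{-\rho\operatorname{dist}(x,P)} .
\]
Here $P\subset\R^2$ is $2L_j$-periodic in $x_j$ for $j=1,2$ and has at most $N$ points per period cell.
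\end{theorem}

\begin{remark}[What is not proven]\label{rem:short}
These results fall short of \cite[Theorem~1.1]{ABL} as stated. The inequality $\|\hat u-\bar u\|_\infty\le4\cdot10^{-8}$ is an assertion about the $131^2$ stored coefficients of $\bar u$. We have not computed with these coefficients, we do not prove the inequality, and we do not claim that our solution is the one near $\bar u$. We also do not show that one can take $\ell\le40$ when $c=1.1$, so Theorem~\ref{thm:example} makes no claim of localization. What we simplify, and extend to all speeds, is the proof that periodic localized waves exist.
\end{remark}

The new ingredient is the estimate
\begin{equation}\label{eq:intro}
(2-c^2)\int u(e^u-1)\le 6J_c(u)+c^2\int|\nabla\partial_{x_2}u|^2 ,
\end{equation}
which holds for every periodic solution, with $J_c$ the action. On a wide rectangle a Pohozaev identity bounds the last integral in terms of the action as well, and the obstacle mentioned above disappears. Since the resulting bounds are uniform in $L$, we also get solitary waves on the plane and on wide strips, and homoclinic solutions of \eqref{eq:ODE}, for all $c\in(0,\sqrt2)$; see Theorem~\ref{thm:unbounded}. We are not aware of earlier proofs of these statements.

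The other tools are known. We use the mountain pass method \cite{AR}, as in \cite{SmetsBerg,SantraWei}, and Morse index information was already exploited for \eqref{eq:ODE} in \cite{SantraWei}. Our penalization is a variant of Struwe's monotonicity trick \cite{Struwe}, which is the method of \cite{SmetsBerg}, and of bounded mountain pass lemmas \cite{Schechter}. The closest result in spirit is that of Gui, Lai, Qin and Wei \cite{GLQW} for the planar Gross--Pitaevskii equation. They too reach every speed through an a priori bound in which the action controls the transverse derivatives. Their bound involves the Morse index, whereas \eqref{eq:intro} does not.

In Section~\ref{sec:setup} we set up the variational problem. Section~\ref{sec:nonlinear} contains the proof of \eqref{eq:intro}. Section~\ref{sec:bounds} provides three bounds that are needed only for Theorem~\ref{thm:all} and its consequences. The theorems are proven in Section~\ref{sec:results}, and two explicit sums are estimated in Appendix~\ref{app:sums}.

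\section{Setup and notation}\label{sec:setup}

Throughout, $0<c<\sqrt2$ and $L_1,L_2\ge1$. Subscripts on functions denote partial derivatives, so $u_{12}=\partial_{x_1}\partial_{x_2}u$. Integrals are over $\Omega=[-L_1,L_1]\times[-L_2,L_2]$ unless indicated otherwise. Let $X$ be the Hilbert space of functions in $H^2_{\rm loc}(\R^2)$ that are even and $2L_j$-periodic in $x_j$ for $j=1,2$, with
\[
\|u\|^2:=\int(\Delta u)^2+u^2 .
\]
By Parseval's identity this norm is equivalent to that of $H^2(\Omega)$, uniformly in $L$. The Sobolev inequality on unit squares then gives an absolute constant $C_0$ with
\begin{equation}\label{eq:sobolev}
\|u\|_\infty\le\|u\|_{C^{0,1/2}}\le C_0\|u\| .
\end{equation}
The linearization of \eqref{eq:SB} at $0$ has the symbol
\begin{equation}\label{eq:symbol}
\lambda_c(k):=(k_1^2+k_2^2)^2-c^2k_1^2+1\ge\sigma(|k|^4+1),\qquad \sigma:=1-c^2/2>0 .
\end{equation}

We use the three scalar functions
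\[
f(s):=e^s-1,\qquad \cG(s):=e^s-s-1,\qquad g(s):=2(e^{s/2}-1).
\]
They satisfy $0\le\cG(s)\le sf(s)$ and $\cG(s)\ge|s|-1$ for all $s$, and $\cG(s)\le|s|$ for $s\le0$. We abbreviate
\[
G(u):=\int\cG(u),\quad E(u):=\int uf(u),\quad S(u):=\int u_1^2,\quad D(u):=\int|\nabla u_2|^2 ,
\]
so that $0\le G\le E$ and $S(u)\le\|u\|^2$. The action is the smooth functional
\[
J_c(u):=\frac12\int(\Delta u)^2-\frac{c^2}2S(u)+G(u),\qquad u\in X .
\]
The left-hand side of \eqref{eq:SB} preserves evenness, so critical points of $J_c$ are weak solutions of \eqref{eq:SB}. They are real-analytic by elliptic regularity, and they satisfy \eqref{eq:BC} by symmetry. We call them \emph{solutions with speed $c$}.

\begin{remark}\label{rem:compact}
We have $J_c'(u)v=\langle u,v\rangle+\int(c^2u_{11}+\cG(u))v$. The map $u\mapsto c^2u_{11}+\cG(u)$ sends bounded sets of $X$ to bounded sets of $L^2(\Omega)$, and these are precompact in $X^*$. Hence, if $(u^n)$ is bounded, $c_n\to\tilde c$ and $J_{c_n}'(u^n)\to0$, then a subsequence converges in $X$ to a solution with speed $\tilde c$. For the same reason $J_c''(u)$ is a compact perturbation of the identity.
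\end{remark}

Multiplying the equation by $u$ gives the following facts. Amplitude bounds of the kind in \eqref{eq:basic} are known, see \cite{LazerMcKenna,KarageorgisStalker}.

\begin{lemma}\label{lem:basic}
Every solution $u\ne0$ with speed $c$ satisfies
\begin{equation}\label{eq:basic}
J_c(u)=G(u)-\tfrac12E(u),\qquad \|u\|\le C_0\sigma^{-1}G(u),\qquad \min u\le1-4c^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Testing \eqref{eq:SB} with $u$ gives
\begin{equation}\label{eq:test}
\int(\Delta u)^2-c^2S(u)+E(u)=0 ,
\end{equation}
and the first assertion follows. Since $f(s)=s+\cG(s)$, we infer from \eqref{eq:sobolev}, \eqref{eq:symbol} and \eqref{eq:test} that $\sigma\|u\|^2\le-\int u\cG(u)\le C_0\|u\|G(u)$, which is the second. For the third, let $\mu=\max\{0,-\min u\}$. The function $f(s)/s$ is increasing and $e^{-\mu}\le(1+\mu)^{-1}$, so $E(u)\ge(1+\mu)^{-1}\int u^2$. On the other hand, \eqref{eq:test} and $c^2k_1^2-|k|^4\le c^4/4$ give $E(u)\le\frac{c^4}4\int u^2$. Thus $\mu\ge4c^{-4}-1>0$.
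\end{proof}

Next we check that $J_c$ has a mountain pass whose height is bounded independently of $L$. We set
\[
m:=547c^{-6},\qquad t_*:=14c^{-4},\qquad \alpha:=c/\sqrt2,\qquad\beta:=\alpha/2 .
\]
If $L_1,L_2\ge9/c$, the rectangle $\{|x_1|\le\pi/\alpha,\ |x_2|\le\pi/\beta\}$ lies in $\Omega$. Let $\phi\in X$ be equal to $(1+\cos\alpha x_1)(1+\cos\beta x_2)$ on this rectangle and to $0$ on the rest of $\Omega$.

\begin{lemma}\label{lem:geometry}
Let $L_1,L_2\ge9/c$. Then $J_c(u)\ge\frac\sigma4\|u\|^2$ for small $\|u\|$. Moreover, $J_c(-t\phi)\le m$ for all $t\ge0$, and $J_c(-t_*\phi)<0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:sobolev}, \eqref{eq:symbol} and $\cG(s)=\frac12s^2+O(s^3)$. The rectangle has area $16\pi^2/c^2$. On it, $\phi$ has average $1$ and $(\Delta\phi)^2-c^2\phi_1^2$ has average
\[
\tfrac34\alpha^4+\tfrac12\alpha^2\beta^2+\tfrac34\beta^4-\tfrac34c^2\alpha^2=-\tfrac{37}{256}c^4 .
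\]
Using $\cG(-t\phi)\le t\phi$, we find
\[
J_c(-t\phi)\le\frac{16\pi^2}{c^2}\Bigl(t-\frac{37c^4}{512}t^2\Bigr)\le\frac{2048\pi^2}{37c^6}<m .
\]
The middle expression is negative at $t=t_*$.
\end{proof}

For Theorem~\ref{thm:example} we use the mountain pass theorem with its standard Morse index bound.

\begin{theorem}[{\cite{AR,LazerSolimini}, see also \cite[Chapter~10]{Ghoussoub}}]\label{thm:MP}
Let $J$ be a $C^2$ functional on a Hilbert space that satisfies the Palais--Smale condition and whose Hessian is Fredholm at every critical point. Let $b$ be the infimum of $\max_\gamma J$ over all paths $\gamma$ from $v$ to $w$, and assume $b>\max\{J(v),J(w)\}$. Then there is a critical point $u$ with $J(u)=b$ such that $J''(u)$ is not negative definite on any two-dimensional subspace.
\end{theorem}

\section{Controlling the nonlinear term}\label{sec:nonlinear}

By Lemma~\ref{lem:basic}, a bound on $E$ gives a bound on the norm. The formula $J_c=G-\frac12E$ does not provide one directly, because $\cG(s)-\frac12sf(s)$ changes sign at $s=0$. We repair this by adding a multiple of $f(s)g(s)$.

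\begin{lemma}\label{lem:pointwise}
For all $s\in\R$,
\begin{align}
5sf(s)&\le6\cG(s)+2f(s)g(s),\label{eq:point1}\\
s^2e^s&\le\tfrac32f(s)g(s).\label{eq:point2}
\end{align}
\end{lemma}

\begin{proof}
With $y=e^{s/2}$ we have $6\cG+2fg-5sf=2(5y^2+1)p(y)$, where
\[
p(y)=\frac{(y^2-1)(2y+1)}{5y^2+1}-\log y,\qquad
p'(y)=\frac{(y-1)^3(10y^2+5y+1)}{y(5y^2+1)^2}.
\]
Hence $p(y)\ge p(1)=0$, which proves \eqref{eq:point1}. With $t=s/4\neq0$ we have $fg=16e^{3t}\sinh^2t\cosh t$, and therefore
\[
\frac{s^2e^s}{f(s)g(s)}=(1+\tanh t)\frac{t^2}{\sinh^2t}\le\frac{1+|t|}{1+t^2/3}\le\frac32 .
\]
The last step is equivalent to $(|t|-1)^2\ge0$.
\end{proof}

The reason for choosing $g$ is that $(g')^2=f'$. This allows us to estimate $\int f(u)g(u)$ from the equation.

\begin{lemma}\label{lem:key}
Every solution $u$ with speed $c$ satisfies
\begin{align}
2\int f(u)g(u)&\le c^2\bigl(E(u)+D(u)\bigr),\label{eq:key1}\\
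(2-c^2)E(u)&\le6J_c(u)+c^2D(u).\label{eq:key2}
\end{align}
\end{lemma}

\begin{proof}
Consider the periodic vector field $V:=\nabla\Delta u+c^2(u_1,0)$. Equation \eqref{eq:SB} reads $f(u)=-\operatorname{div}V$. We multiply it by $\Delta u+c^2u$, whose gradient is $V+c^2(0,u_2)$, and integrate by parts on both sides:
\[
-\int e^u|\nabla u|^2+c^2E=\int|V|^2+c^2\int u_2\Delta u_2=\int|V|^2-c^2D .
\]
Since $e^u|\nabla u|^2=|\nabla(g(u))|^2$, it follows that
\[
c^2(E+D)=\int|V|^2+|\nabla(g(u))|^2\ge2\int V\cdot\nabla(g(u))=2\int f(u)g(u) .
\]
This is \eqref{eq:key1}. Integrating \eqref{eq:point1} and using $G=J_c+\frac12E$, we obtain
\[
5E\le6G+2\int f(u)g(u)\le6J_c+3E+c^2(E+D),
\]
which is \eqref{eq:key2}.
\end{proof}

\section{Bounds}\label{sec:bounds}

To use \eqref{eq:key2} we have to control $D$. We show that $D$ is close to half the action if the solution obeys any bound $\|u\|\le B$ and $L_2$ is large in terms of $B$. We then construct solutions that obey such a bound, at the price of a possible decrease in speed.

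\subsection{Bounding the tail}

The next lemma follows from the usual convolution argument for the decay of solitary waves (cf.\ \cite{BonaLi}).

\begin{lemma}\label{lem:decay}
Given $c$ and $B>0$, there are $N,C,\rho>0$, independent of $L$, such that the following holds. For every solution $u$ with speed $\tilde c\in(0,c]$ and $\|u\|\le B$ there is a nonempty periodic set $P$, with at most $N$ points per period cell, such that $u$ and its derivatives up to order three are bounded in absolute value by $Ce^{-\rho d}$, where $d(x):=\operatorname{dist}(x,P)$.
\end{lemma}

\begin{proof}
By \eqref{eq:symbol} there is $\rho=\rho(c)>0$ such that $|\lambda_{\tilde c}(k+i\eta)|\ge\frac\sigma2(|k|^4+1)$ for all $k,\eta\in\R^2$ with $|\eta|\le2\rho$. Shifting the contour of integration shows that the inverse Fourier transform $\cK$ of $1/\lambda_{\tilde c}$ is $O(e^{-2\rho|x|})$, uniformly in $\tilde c$. Hence $\int_{\R^2}|\cK|e^{\rho|x|}\le M$ for some $M=M(c)\ge1$. Comparing Fourier coefficients, we see that $u=-\cK*\cG(u)$.

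Let $\varepsilon=1/(2M)$. On the period torus, choose a maximal subset of $\{|u|\ge\varepsilon\}$ whose points have mutual distances at least $1$. By \eqref{eq:sobolev}, $|u|\ge\varepsilon/2$ on disjoint discs around these points, with a radius depending only on $c$ and $B$. As $\int u^2\le B^2$, the number of points is bounded in terms of $c$ and $B$. Let $P$ consist of these points and the origin, extended periodically.

Where $|u|\ge\varepsilon$ we have $d\le1$, and elsewhere $\cG(u)\le u^2\le\varepsilon|u|$. Since $d(x)\le d(y)+|x-y|$, the finite number $w:=\sup e^{\rho d}|u|$ satisfies
\[
w\le M\sup e^{\rho d}\cG(u)\le Me^\rho\|\cG(u)\|_\infty+\tfrac12w .
\]
Together with $\|u\|_\infty\le C_0B$, this bounds $w$. Finally, $|f(u)|\le e^{C_0B}|u|$. Interior $W^{4,p}$ estimates with $p>2$ for $\Delta^2u+\tilde c^2u_{11}=-f(u)$ therefore bound the $C^3$ norm of $u$ on any unit disc by a constant times $\sup|u|$ on the concentric disc of radius $2$.
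\end{proof}

\subsection{Bounding $D$}

We derive the Pohozaev identity in the $x_2$-direction from a conserved quantity (cf.\ \cite{Gui}).

\begin{lemma}\label{lem:pohozaev}
Given $c$ and $B>0$, there is $\ell\ge9/c$ such that, whenever $L_2\ge\ell$, every solution $u$ with speed $\tilde c\in(0,c]$ and $\|u\|\le B$ satisfies $2D(u)\le J_{\tilde c}(u)+m$.
\end{lemma}

\begin{proof}
Define
\[
h(x_2):=\int_{-L_1}^{L_1}\Bigl(\tfrac12u_{11}^2-\tfrac{\tilde c^2}2u_1^2+\cG(u)-u_{12}^2+u_2u_{222}-\tfrac12u_{22}^2\Bigr)dx_1 .
\]
Integrating by parts in $x_1$, we get
\[
h'(x_2)=\int_{-L_1}^{L_1}u_2\bigl(\Delta^2u+\tilde c^2u_{11}+f(u)\bigr)dx_1=0 .
\]
We integrate the constant $h$ over $[-L_2,L_2]$. Since $\int(\Delta u)^2=\int u_{11}^2+2u_{12}^2+u_{22}^2$, the result is
\[
2L_2h=J_{\tilde c}(u)-2D(u).
\]
Take $P$ from Lemma~\ref{lem:decay}. Some horizontal line has distance at least $L_2/N$ from $P$. On this line the integrand of $h$ is bounded by a constant times $e^{-2\rho d}\le e^{-\rho L_2/N}e^{-\rho d}$, and $\int_{-L_1}^{L_1}e^{-\rho d}dx_1\le2N/\rho$. Thus $|2L_2h|\le C'L_2e^{-\rho L_2/N}$ with $C'=C'(c,B)$, which is at most $m$ for large $L_2$.
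\end{proof}

\subsection{Bounding $S$}

We keep the mountain pass inside $\{S\le2K\}$ by dividing the action by a function of $S$. The point of the next lemma is that the bound $5m$ does not depend on $K$.

\begin{lemma}\label{lem:penalty}
Let $L_1,L_2\ge9/c$ and $K>\max\{S(t_*\phi),4m/c^2\}$. There is a solution $u\ne0$ with some speed $\tilde c\in(0,c]$ such that
\[
J_{\tilde c}(u)\le5m\qquad\text{and}\qquad G(u)\le m+2K .
\]
Furthermore, if $S(u)\le K$, then $\tilde c=c$.
\end{lemma}

\begin{proof}
Let $\theta(s)=1$ on $[0,K]$ and $\theta(s)=1-(s/K-1)^2$ on $[K,2K]$, so that $-2/K\le\theta'\le0$. On the open set $\mathcal U=\{S<2K\}\subset X$ we put
\[
\Theta(u):=\theta(S(u)),\qquad \Phi(u):=J_c(u)/\Theta(u).
\]
The function $\Theta$ is Lipschitz, because $\sqrt S$ is a continuous seminorm. Let $b$ be the infimum of $\max\Phi$ over paths in $\mathcal U$ from $0$ to $-t_*\phi$. Since $0<\Theta\le1$, with $\Theta=1$ on the straight path, Lemma~\ref{lem:geometry} gives $0<b\le m$.

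We claim that there are $u^n\in\mathcal U$ with $\Phi(u^n)\to b$ and $\Theta(u^n)\Phi'(u^n)\to0$. If not, there is $\varepsilon\in(0,b)$ such that $\Theta\|\nabla\Phi\|\ge\varepsilon$ wherever $|\Phi-b|\le\varepsilon$. Choose a smooth $\chi:\R\to[0,1]$, supported in $(b-\varepsilon,b+\varepsilon)$ and equal to $1$ on $[b-\frac\varepsilon2,b+\frac\varepsilon2]$, and consider
\[
\dot u=-\chi(\Phi(u))\,\Theta(u)\,\frac{\nabla\Phi(u)}{\|\nabla\Phi(u)\|},
\]
with right-hand side $0$ where $\chi(\Phi(u))=0$. This vector field is locally Lipschitz and has norm at most $\Theta\le1$. Hence $\Theta$ decays at most exponentially along orbits, and orbits exist in $\mathcal U$ for all positive times. The flow fixes $0$ and $-t_*\phi$, and $\frac d{dt}\Phi\le-\varepsilon\chi(\Phi)$. At time $1$ it has turned a path with $\max\Phi\le b+\frac\varepsilon2$ into one with $\max\Phi\le b-\frac\varepsilon2$. This contradicts the definition of $b$ and proves the claim.

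By the quotient rule,
\[
\Theta(u^n)\Phi'(u^n)=J_{c_n}'(u^n),\qquad\text{where}\quad c_n^2:=c^2+2\Phi(u^n)\theta'(S(u^n)) .
\]
Along a subsequence $c_n\to\tilde c$, with $0<c^2-4m/K\le\tilde c^2\le c^2$. From $J_c(u^n)\le m+o(1)$ and $S(u^n)<2K$ we get
\[
\frac12\int(\Delta u^n)^2+G(u^n)\le m+2K+o(1).
\]
As $\cG(s)\ge|s|-1$, the sequence is bounded in $X$. By Remark~\ref{rem:compact} a subsequence converges to a solution $u$ with speed $\tilde c$. It satisfies $G(u)\le m+2K$, $S(u)\le2K$ and
\[
J_c(u)=b\,\theta(S(u)),\qquad \tilde c^2=c^2+2b\,\theta'(S(u)).
\]
The first identity excludes $u=0$, and the second gives $\tilde c=c$ if $S(u)\le K$. Finally,
\[
J_{\tilde c}(u)=J_c(u)+\tfrac12(c^2-\tilde c^2)S(u)\le m+\frac{2m}K\cdot2K=5m.\qedhere
\]
\end{proof}

\section{Results}\label{sec:results}

We begin with the localized waves. Here it only remains to choose $K$ so large that the penalization is inactive.

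\begin{proof}[Proof of Theorem~\ref{thm:all}]
We fix, in this order,
\[
R:=18C_0m\sigma^{-2},\qquad K>\max\{R^2,S(t_*\phi),4m/c^2\},\qquad B:=C_0\sigma^{-1}(m+2K),
\]
and then take $\ell$ from Lemma~\ref{lem:pohozaev}. All these numbers depend on $c$ only. For $L_1\ge9/c$ and $L_2\ge\ell$, let $\hat u$ and $\tilde c$ be given by Lemma~\ref{lem:penalty}.

Since $1-\tilde c^2/2\ge\sigma$, Lemma~\ref{lem:basic} gives $\|\hat u\|\le B$. Lemma~\ref{lem:pohozaev} then gives $D(\hat u)\le3m$, and \eqref{eq:key2} at speed $\tilde c$ gives
\[
2\sigma E(\hat u)\le6\cdot5m+2\cdot3m=36m .
\]
Applying Lemma~\ref{lem:basic} once more, we find $\|\hat u\|\le C_0\sigma^{-1}E(\hat u)\le R$. Hence $S(\hat u)\le R^2<K$, and so $\tilde c=c$. The two estimates in the theorem follow from Lemmas~\ref{lem:basic} and~\ref{lem:decay}.
\end{proof}

For the rectangle of \cite{ABL} we apply the mountain pass theorem without penalization, and we use Lemma~\ref{lem:key} to exclude one-dimensional profiles.

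\begin{proof}[Proof of Theorem~\ref{thm:example}]
We first verify the Palais--Smale condition. Suppose that $J_c'(u^n)\to0$. Testing with $1$ gives $\int e^{u^n}\to|\Omega|$. Thus $f(u^n)$ is bounded in $L^1$, and by \eqref{eq:sobolev} the sequence $(\Delta^2+c^2\partial_{x_1}^2)u^n$ is bounded in $X^*$. The eigenvalues of this operator are $|k|^4-c^2k_1^2$ with $k\in\frac\pi{50}\Z\times\frac\pi{40}\Z$. They grow like $|k|^4$, and they vanish only at $k=0$ because $\pi^2$ is irrational. Hence $u^n$ minus its mean is bounded in $X$, and so in $L^\infty$. The means are then bounded too, since $\int e^{u^n}\to|\Omega|$. Remark~\ref{rem:compact} provides a convergent subsequence.

By Lemma~\ref{lem:geometry} and Theorem~\ref{thm:MP} there is a solution $u$ with $0<J_c(u)\le m<309$ whose Hessian is not negative definite on any plane. Lemma~\ref{lem:basic} gives $\min u\le1-4/1.1^4<-1.7$. If $u$ depended on $x_2$ alone, \eqref{eq:test} would force $u=0$.

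Suppose now that $u=u(x_1)$, so that $D(u)=0$. For the rest of the proof integrals are over $x_1\in[-50,50]$, and $E_0,G_0,J_0$ denote $E(u),G(u),J_c(u)$ divided by $80$. We have $0<J_0<4$ and $G_0=\frac12E_0+J_0\le E_0$, while \eqref{eq:key2} gives $E_0\le6J_0/0.79\le7.6J_0$. Therefore
\begin{equation}\label{eq:ratio}
\frac{G_0^2}{E_0}=\frac{E_0}4+J_0+\frac{J_0^2}{E_0}\le(1.9+1+0.5)J_0<13.6 .
\end{equation}
Consider the two functions $v=u(x_1)\cos qx_2\in X$ with $q=0$ and $q=\pi/40$. They are orthogonal with respect to $J_c''(u)$. By \eqref{eq:test}, $J_c''(u)[v,v]$ is a positive multiple of
\[
Q_q:=\int(u''-q^2u)^2-c^2(u')^2+e^uu^2=\int u^2e^u-E_0+\int2q^2(u')^2+q^4u^2 .
\]
From \eqref{eq:point2} and \eqref{eq:key1} we obtain $\int u^2e^u\le\frac34c^2E_0=0.9075E_0$.

For the last integral in $Q_q$, write $u=\sum_{n\in\Z}a_ne^{i\kappa_nx_1}$ with $\kappa_n=n\pi/50$, and let $\lambda(\kappa)=\kappa^4-c^2\kappa^2+1$. The equation $u''''+c^2u''+u=-\cG(u)$ gives $|a_n|\le G_0/(100\lambda(\kappa_n))$. We use Parseval's identity, Lemma~\ref{lem:sums}, $q^2<0.0062$ and \eqref{eq:ratio} to get
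\[
\int2q^2(u')^2+q^4u^2\le\frac{G_0^2}{100}\sum_{n\in\Z}\frac{2q^2\kappa_n^2+q^4}{\lambda(\kappa_n)^2}
\le\frac{80q^2+120q^4}{100}G_0^2\le0.0051\,G_0^2\le0.07E_0 .
\]
Hence $Q_q\le(0.9075-1+0.07)E_0<0$ for both values of $q$. The Hessian is thus negative definite on a plane, which is a contradiction. So $\hat u=u$ depends on both variables.
\end{proof}

The uniformity in $L$ lets us pass to unbounded domains.

\begin{theorem}\label{thm:unbounded}
Let $c\in(0,\sqrt2)$.
\begin{enumerate}
\item[(a)] Equation \eqref{eq:SB} has a nonzero solution in $H^2(\R^2)$.
\item[(b)] For every $L_2\ge\ell$, it has a nonzero solution in $H^2(\R\times(-L_2,L_2))$ with $u_2=u_{222}=0$ at $x_2=\pm L_2$.
\item[(c)] Equation \eqref{eq:ODE} has a nonzero solution in $H^2(\R)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), take the solutions from the proof of Theorem~\ref{thm:all} with $L_1=L_2\to\infty$, translated so that their minimum is attained at the origin. They satisfy $\|\hat u\|\le R$. A subsequence therefore converges, weakly in $H^2_{\rm loc}$ and locally uniformly, to a solution $u\in H^2(\R^2)$ with $u(0)\le1-4c^{-4}<0$. For (b), keep $L_2$ fixed and translate in $x_1$ only. The limit remains even and periodic in $x_2$, which gives the boundary conditions.

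For (c), set $L_2=1$ and work in the subspace of $X$ of functions of $x_1$ alone. Replace $\phi$ by $1+\cos\alpha x_1$ on $|x_1|\le\pi/\alpha$, extended by zero. The average of $(\phi'')^2-c^2(\phi')^2$ on this interval is $-c^4/8$. So Lemmas~\ref{lem:geometry} and~\ref{lem:penalty} hold for $L_1\ge9/c$, with other values of $m$ and $t_*$ that again depend only on $c$. Since now $D=0$, the proof of Theorem~\ref{thm:all} applies without Lemma~\ref{lem:pohozaev}. We then let $L_1\to\infty$ as before.
\end{proof}

\appendix
\section{Estimation of two sums}\label{app:sums}

\begin{lemma}\label{lem:sums}
Let $c=1.1$, $\lambda(\kappa)=\kappa^4-c^2\kappa^2+1$ and $\kappa_n=n\pi/50$. Then
\[
\sum_{n\in\Z}\frac{\kappa_n^2}{\lambda(\kappa_n)^2}<40\qquad\text{and}\qquad\sum_{n\in\Z}\frac1{\lambda(\kappa_n)^2}<120 .
\]
\end{lemma}

\begin{proof}
We have $\lambda\ge(2-c^2)\kappa^2=0.79\kappa^2$ and $\lambda\ge1-c^4/4>0.633$. Hence $\psi:=\kappa^2/\lambda^2<2$ and $\lambda^{-2}<2.5$. Differentiating the classical formula $\int_\R\lambda^{-1}d\kappa=\pi(2-c^2)^{-1/2}$ with respect to $c^2$ gives $\int_\R\psi\,d\kappa=\frac\pi2(2-c^2)^{-3/2}$.

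The even function $\psi$ is unimodal on $(0,\infty)$, because $\lambda(\kappa)/\kappa$ is positive and convex there. The sum of a nonnegative unimodal function over a uniform grid is at most its integral divided by the mesh size, plus its maximum. Applying this on both half-lines and using $0.79^{3/2}>0.7$, we find
\[
\sum_{n\in\Z}\psi(\kappa_n)\le25\cdot0.79^{-3/2}+4<40 .
\]
In the second sum, the $31$ terms with $|\kappa_n|\le1$ contribute less than $31\cdot2.5<80$. Each of the other terms is at most $\psi(\kappa_n)$.
\end{proof}

\end{document}
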